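# A nonautonomous Łojasiewicz theorem and the quasistatic limit of gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded trajectories of $-\varepsilon u'\in\partial E_t(u)$ have length bounded independently of $\varepsilon$ whenever the time-dependent energy is definable in an o-minimal structure. The same holds for analytic Fredholm energies in Hilbert space. With no hypothesis on the critical set, the flows then converge along subsequences to piecewise absolutely continuous Balanced Viscosity solutions with finitely many jumps. For energies that are merely smooth, we show that compactness can fail, but that the limiting dissipation is always purely atomic. The order of smoothness needed for the latter is sharp.

## 1. Introduction

### Setting

We study the limit $\varepsilon\downarrow0$ of
$$-\varepsilon u'(t)\in\partial E_t(u(t)),\tag{1}$$
where $\partial$ is the Fréchet subdifferential. Following Agostiniani, Rossi and Savaré [ARS], we say that an energy $E:[0,T]\times H\to(-\infty,\infty]$ on a separable Hilbert space satisfies **(E)** if:

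- it has compact sublevels and a time-independent domain;
- $E_t+\frac\lambda2\|\cdot\|^2$ is convex for some fixed $\lambda$;
- $\partial_tE$ exists, is continuous in $u$ on sublevels, and satisfies $|\partial_tE|\le C(1+E-\min E)$.

Under (E), $u_\varepsilon$ denotes an $H^1$ solution of (1) with $u_\varepsilon(0)\to u_0$ and with bounded initial energies converging to $E_0(u_0)$. These curves stay in a fixed sublevel. The function $e_\varepsilon(t)=E_t(u_\varepsilon(t))$ is absolutely continuous, and
$$e_\varepsilon'=\partial_tE_t(u_\varepsilon)-\varepsilon\|u_\varepsilon'\|^2.\tag{2}$$
This bounds the length of $u_\varepsilon$ only by $O(\varepsilon^{-1/2})$.

Let $\mathcal C(t)$ be the critical set of $E_t$. Condition **(C)** says that $E_t(\mathcal C(t))$ is Lebesgue null for every $t$.

A *Dissipative Viscosity (DV) solution* is a Borel curve $u$ with the following properties. The function $e(t)=E_t(u(t))$ has bounded variation. There is a finite measure $\mu\ge0$, whose set of atoms $J$ is the jump set of $e$, such that
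$$\mu([s,t])+e(t)=e(s)+\int_s^t\partial_rE_r(u(r))\,dr\qquad(s\le t,\ \ s,t\notin J).\tag{3}$$
For $t\notin J$, the point $u(t)$ and all limit points of $u(s)$ as $s\to t$ lie in one connected component of $\mathcal C(t)$. At $t\in J$, jump relations identify $\mu(\{t\})$ with an optimal transition cost [ARS, §4]; we do not need their form. The solution is a *Balanced Viscosity solution* if $\mu$ is purely atomic.

The two basic questions are whether the flows converge pointwise along subsequences, and whether the limit dissipates energy only at jumps.

### Previous results

Zanini [Z] proved convergence in finite dimension under transversality conditions. Agostiniani and Rossi [AR] proved compactness in finite dimension when critical points are isolated, and atomicity under a Łojasiewicz-type condition. Almi, Fornasier, Klemenc and Scagliotti [AFKS] allow degenerate critical sets, but work in a quotient space that collapses each critical component.

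The strongest results we know are those of [ARS].

- Under (E) and (C), every pointwise limit on $[0,T]$ of flows $u_{\varepsilon_n}$, with $\varepsilon_n\downarrow0$, is a DV solution [ARS, Theorem 1(3)]. We use this result.
- Compactness holds if $\mathcal C(t)$ is totally disconnected for all but countably many $t$.
- Atomicity holds if the space-time critical set is countably $\mathcal H^1$-rectifiable.

The last two hypotheses exclude continua of critical points that persist in time, such as those caused by a continuous symmetry. For the Allen–Cahn equation, [ARS] obtains them only after a generic perturbation of the load. For the double-obstacle problem on a long interval they fail, and both questions are left open.

Length bounds are classical for *autonomous* analytic or definable energies [Ł, Si, K, BDL, DK]. The recent proof of the definable gradient conjecture [DJK] also concerns autonomous potentials. The time-dependent results we know treat rapidly decaying perturbations [HT] and definable sweeping processes [DD].

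### New results

"Definable" refers to a fixed o-minimal expansion of the real field.

**Theorem 1 (uniform length).** *Let $E:\mathbb R\times\mathbb R^d\to\mathbb R\cup\{+\infty\}$ be definable and let $\rho>0$. There is $C=C(E,\rho)$ with the following property. Let $\varepsilon>0$, let $I$ be any interval, and let $u:I\to\{|x|\le\rho\}$ solve (1) a.e., with $u$ and $t\mapsto E_t(u(t))$ locally absolutely continuous. Then*
$$\int_I|u'|\,dt\le C.$$

Autonomous energies give the Łojasiewicz–Kurdyka theorem, and indicator functions give sweeping processes. The interval may be unbounded. For example, if $f$ is semialgebraic and $C^1$, every bounded solution of $u'=-\nabla f(u)-u/\log t$ converges as $t\to\infty$.

In infinite dimension we use the setting of Simon [Si]. Call $E$ a *Fredholm energy* if there is a Banach space $X$, continuously and densely embedded in $H$, such that:

- **(F1)** $E\in C^1([0,T]\times X)$ and $D_uE_t(u)=\langle M(t,u),\cdot\rangle$ with $M\in C^1([0,T]\times X;H)$. The set $\partial E_t(u)$ is $\{M(t,u)\}$ for $u\in X$ and is empty otherwise.
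- **(F2)** At critical points, $D_uM:X\to H$ is Fredholm of index zero.
- **(F3)** Every sequence $(t_n,u_n)$ with bounded energy and $M(t_n,u_n)\to0$ has a subsequence converging in $[0,T]\times X$.

It is *analytic* if $E$ and $M$ are real analytic on a neighbourhood of $[0,T]\times X$. On $\mathbb R^d$, every $C^2$ energy satisfying (E) is Fredholm.

We also treat the double-obstacle energy of [ARS]. This is $E_t=\mathcal F_{\ell(t)}$ on $L^2(-L,L)$, where
$$\mathcal F_\ell(u)=\int_{-L}^L\Big(\tfrac12|u'|^2-\tfrac12u^2-\ell u\Big)\quad\text{if }u\in H^1_0,\ |u|\le1,$$
and $\mathcal F_\ell(u)=+\infty$ otherwise.

**Theorem 2 (the quasistatic limit).** *Let $E$ satisfy (E) and be one of the following:*

1. *a definable, possibly nonsmooth, energy on $\mathbb R^d$;*
2. *an analytic Fredholm energy;*
3. *the double-obstacle energy, with any $L>0$ and $\ell$ analytic on $[0,T]$.*

*Then (C) holds, and:*

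- *(a) $\sup_\varepsilon\int_0^T\|u_\varepsilon'\|\,dt<\infty$.*
- *(b) For every DV solution, $\mu$ is a finite sum of point masses.*
- *(c) Every sequence $\varepsilon_n\downarrow0$ has a subsequence along which $u_{\varepsilon_n}$ converges at every time to a Balanced Viscosity solution. The limit is absolutely continuous on each open interval of a finite partition of $[0,T]$.*

*For the double-obstacle energy with $\ell$ only $C^1$ and piecewise strictly monotone, as in [ARS], statement (b) and the convergence in (c) still hold.*

**Theorem 3 (no diffuse dissipation).** *Let $E$ be a Fredholm energy satisfying (E). Suppose that near each critical point the derivatives $D_u^jM$, $j\le d-1$, exist and are continuous, where $d=\dim\ker D_uM$ at that point. Then (C) holds and every DV solution is a Balanced Viscosity solution. In particular, this holds for every $E\in C^d([0,T]\times\mathbb R^d)$, $d\ge2$, satisfying (E).*

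**Theorem 4 (sharpness).**

- *(a) There is a $C^\infty$ energy on $[0,1]\times\mathbb R$, convex in $u$ and satisfying (E) and (C), whose flows with $u_\varepsilon(0)=1$ do not converge almost everywhere along any sequence $\varepsilon_n\to0$.*
- *(b) For each $d\ge3$ there is a $C^{d-1}$ energy on $[0,1]\times\mathbb R^d$, satisfying (E) and (C), with a DV solution for which $\mu$ is Lebesgue measure.*

In (b) we do not claim that the solution is a limit of flows.

**Example (Allen–Cahn).** Let $\Omega\subset\mathbb R^n$, $n\le3$, be bounded and open. Consider
$$\varepsilon\partial_tu=\Delta u-(|u|^2-1)u+\ell(t),\qquad u|_{\partial\Omega}=0,$$
with $u$ scalar or vector valued. Take $H=L^2$ and $X=\{u\in H^1_0:\Delta u\in L^2\}$. The embedding $X\subset H^1_0$ is compact, and the nonlinearity is a continuous polynomial map $H^1_0\to L^2$. This gives (F1)–(F3). Hence Theorem 2 applies to every analytic load $\ell:[0,T]\to L^2$, and Theorem 3 to every $C^1$ load. No perturbation is needed.

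## 2. An envelope lemma

We use these standard facts [vdD, DM].

- Definability is preserved by first-order constructions, including suprema, limits and derivatives.
- Definable choice and $C^1$ cell decomposition hold.
- A definable subset of $\mathbb R$ is finite or contains an interval.
- Analytic functions restricted to compact boxes are definable in the o-minimal structure $\mathbb R_{\rm an}$.

If $g(a,s)$ is definable, cell decomposition splits the domain of $g(a,\cdot)$ into a bounded number of points and intervals on which it is $C^1$ and monotone. If $g$ is also bounded, then
$$\int_{-\infty}^s|\partial_rg(a,r)|\,dr\quad\text{is a bounded definable function of }(a,s),\tag{4}$$
because it is a signed sum of boundedly many one-sided limits of $g$.

A statement holds *along* a definable curve if it holds at all but finitely many parameter values. The next lemma is a form of the talweg argument of [K, DK, DD].

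**Lemma 5.** *Let $Y$ be a definable set of triples $(a,s,y)$ with $s\in\mathbb R$. Let $h:Y\to[0,\infty]$ and $\Gamma:Y\to\mathbb R^k$ be definable, with $\Gamma$ bounded. Suppose $h\le|\frac d{ds}\Gamma|$ along every definable curve $s\mapsto(a,s,y(s))$ in $Y$. Put $h^*(a,s)=\sup_yh(a,s,y)$, with $\sup\emptyset=0$. Then $\sup_a\int_{\mathbb R}h^*(a,s)\,ds<\infty$.*

*Proof.* For real $j>0$, wherever the fibre of $Y$ is nonempty, choose $y(a,j,s)$ definably with $h\ge\frac12\min(h^*,j)$. Apply (4) to the components of $\Gamma(a,s,y(a,j,s))$. This bounds $\int\min(h^*,j)\,ds$ independently of $a$ and $j$. Let $j\to\infty$. ∎

## 3. The length estimate

The argument uses only four scalar quantities: time $t$, energy $e$, slope $p$ and power $q$. This is what allows the passage to infinite dimension.

**Definition.** A *model* is a definable set $Z$ of points $(t,e,p,q,x)\in\mathbb R^4\times\mathbb R^n$ on which $p\ge0$ and $x$ is bounded, such that
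$$|e'-q\,t'|\le p\,|x'|\tag{5}$$
along every definable curve in $Z$. A quadruple $(t,e,p,q)$ *lifts* to $Z$ if $(t,e,p,q,x)\in Z$ for some $x$.

A finite union of models is a model, after padding $x$ with zeros. Indeed, a definable curve in the union lies piecewise in one member.

Fix a model $Z$. Subscripts $t,e$ on the functions $\varphi$ and $G$ below denote partial derivatives.

**Lemma 6.**

*(i) For each $t$, only finitely many values of $e$ occur at points of $Z$ with $p=0$.*

*(ii) There are a bounded definable function $\varphi:\mathbb R^2\to[0,\infty)$, a dense open definable set $U\subset\mathbb R^2$, and an integrable definable function $A:\mathbb R\to(0,\infty)$ with the following properties. The function $\varphi$ is $C^1$ on $U$, and is nondecreasing and absolutely continuous in $e$ for each $t$. At every point of $Z$ above $U$,*
$$\varphi_e\,p\ge1,\qquad|\varphi_t+\varphi_eq|\le A(t)\,\varphi_e\,p.\tag{6}$$

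*(iii) For every definable function $c(a,t)$ there is a definable $A_c(a,t)\ge0$ with $\sup_a\int A_c\,dt<\infty$ and the following property. For each $a$ and all but finitely many $t$, we have $|q-\partial_tc|\le A_c\,p$ at every point of $Z$ above $(t,c(a,t))$.*

*Proof.* (i) Let $m(t,e)$ be the infimum of $p$ over the points of $Z$ above $(t,e)$, with $\inf\emptyset=\infty$. Along a curve with $t$ fixed and parametrized by $e$, (5) gives $1/p\le|x'|$. Lemma 5 yields $\int de/m(t,e)\le C$. So the definable set $\{e:m(t,e)=0\}$ is finite.

(ii) Where $0<m<\infty$, choose definably a point of $Z$ above $(t,e)$ with $p\le2m$. Let $\gamma(t,e)$ be its $x$-component, and put $\gamma=0$ elsewhere. Define
$$\varphi(t,e)=2\sum_j\int_{-\infty}^e|\partial_r\gamma_j(t,r)|\,dr.$$
By (4), $\varphi$ is bounded and definable. By (5), for each $t$ we have $\varphi_e\ge1/m$ for all but finitely many $e$. Cell decomposition gives a dense open definable $U$ on which this inequality holds and $\varphi$ is $C^1$. This proves the first inequality in (6).

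Above $U$, put $h=|\varphi_t+\varphi_eq|/(\varphi_ep)$. Along a definable curve parametrized by $t$,
$$\varphi_t+\varphi_eq=\tfrac d{dt}\varphi(t,e)-\varphi_e\,(e'-q),\qquad\text{so}\qquad h\le\big|\tfrac d{dt}\varphi\big|+|x'|.$$
By Lemma 5 with $\Gamma=2(\varphi,x)$, the envelope $h^*(t)$ is integrable. Put $A=h^*+(1+t^2)^{-1}$. At the finitely many times where $h^*=\infty$, put $A=1$ and delete the corresponding vertical lines from $U$.

(iii) Apply Lemma 5 with $\Gamma=x$ and $h=|q-\partial_tc|/p$, where $0/0=0$. Its hypothesis is (5). ∎

Along a flow with speed $v$, (2) and (6) give $\frac d{dt}\varphi\le\varphi_ep\,(A-v)$. This is useful when $v\ge2A$. When $v<A$ it gives no control, since $\varphi_ep$ has no upper bound. We therefore truncate $\varphi_e$ at height $1/(\varepsilon A(t))$, and use Lemma 5 again to bound the resulting error uniformly in $\varepsilon$.

The clock $\tau$ in the next statement is the identity, except in the last step of the proof of Theorem 2.

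**Proposition 7.** *There is $C=C(Z)$ with the following property. Let $\varepsilon>0$, and let $\tau:[a,b]\to\mathbb R$ be strictly increasing and 1-Lipschitz. Let $e$ be absolutely continuous and $v\ge0$ integrable on $[a,b]$. Suppose that for a.e. $s$ there is $q$ such that*
$$(\tau(s),e(s),\varepsilon v(s),q)\ \text{ lifts to }Z,\qquad e'(s)=q\,\tau'(s)-\varepsilon v(s)^2.\tag{7}$$
*Then $\int_a^bv\,ds\le C+3\int_a^bA(\tau(s))\,ds$.*

*Proof.* **Step 1: truncation.** Define
$$G(t,e)=G^\varepsilon(t,e)=\int_{-\infty}^e\min\Big\{\varphi_e(t,r),\frac1{\varepsilon A(t)}\Big\}\,dr.$$
Then $0\le G\le\sup\varphi$. The function $G$ is definable in $(\varepsilon,t,e)$, because it is a sum of boundedly many increments of $\varphi(t,\cdot)$ and of $r\mapsto r/(\varepsilon A(t))$.

Take a $C^1$ cell decomposition of $(\varepsilon,t,e)$-space, compatible with $U$, on whose cells $G$ and $A$ are $C^1$. There is then $N$, independent of $\varepsilon$, such that for each $\varepsilon$:

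- At most $N$ *exceptional times* cut the $t$-axis into open intervals $I$, on which $A$ is continuous.
- At most $N$ graphs of $C^1$ functions $c_1<c_2<\cdots$ cut each strip $I\times\mathbb R$ into open *bands* contained in $U$.
- $G$ is $C^1$ on each band, and each $g_i(t)=G(t,c_i(t))$ is $C^1$.

Since $|G(t,e)-g_i(t)|\le|e-c_i(t)|/(\varepsilon A(t))$, the function $G$ is continuous on each strip.

**Step 2: the truncation error.** On the bands, $G_e=\theta\varphi_e$ with $\theta=\min\{1,1/(\varepsilon A\varphi_e)\}$. Let $B_\varepsilon(t)$ be the supremum of $|G_t-\theta\varphi_t|$ over the band points above $t$. Along a definable curve $t\mapsto(t,e(t))$ in the bands, the terms containing $e'$ cancel, so
$$G_t-\theta\varphi_t=\tfrac d{dt}G-\theta\tfrac d{dt}\varphi.$$
Lemma 5, with parameter $\varepsilon$ and $\Gamma=2(G,\varphi)$, gives $\sup_\varepsilon\int B_\varepsilon\,dt<\infty$. By (6), at every point of $Z$ above a band,
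$$G_t+G_eq=(G_t-\theta\varphi_t)+\theta(\varphi_t+\varphi_eq)\le B_\varepsilon+A\,G_e\,p.\tag{8}$$

Put
$$D_\varepsilon=2B_\varepsilon+\sum_i\big(A_{c_i}+2|g_i'|\big).$$
Set $D_\varepsilon=0$ at the finitely many times where this is undefined or infinite. The function $D_\varepsilon(t)$ is definable in $(\varepsilon,t)$. By (4) and Lemma 6(iii), $\sup_\varepsilon\int D_\varepsilon\,dt<\infty$.

**Step 3: pointwise estimates.** Let $g(s)=G(\tau(s),e(s))$ and $p=\varepsilon v$. Functions of time are now evaluated at $\tau(s)$.

At a.e. $s$ for which $(\tau(s),e(s))$ is in a band, (7), (8) and $0\le\tau'\le1$ give
$$g'\le B_\varepsilon\tau'+G_ep\,(A-v),\qquad G_ep=\min\{\varphi_ep,\ v/A\}.$$
If $v\ge2A$, then $G_ep\ge1$, so $G_ep\,(A-v)\le-v/2$. If $v<2A$, then $G_ep\,(A-v)\le v(A-v)_+/A\le A/4$. In both cases
$$v\le-2g'+2B_\varepsilon\tau'+3A.\tag{9}$$

At a.e. $s$ for which $e(s)=c_i(\tau(s))$, we have $e'=c_i'\tau'$. Then $\varepsilon v^2=(q-c_i')\tau'\le A_{c_i}\varepsilon v\tau'$, so
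$$v\le A_{c_i}\tau'.\tag{10}$$

**Step 4: integration.** We claim that if $\tau([a,b])$ contains no exceptional time, then
$$\int_a^bv\le2\big(g(a)-g(b)\big)+\int_a^b\big(D_\varepsilon\tau'+3A\big).\tag{11}$$

Both sides are additive in the interval. By compactness, we may therefore assume that the curve $(\tau,e)$ meets at most one graph. If it meets none, integrate (9).

Otherwise, let $K$ be the closed set where $e=c_i\circ\tau$. The function $w=g-g_i\circ\tau$ is continuous, vanishes on $K$, and is locally absolutely continuous off $K$. Substitute $g'=w'+g_i'\tau'$ in (9), integrate over each component of $(a,b)\setminus K$, and sum. The boundary values of $w$ vanish except possibly at $a$ and $b$. Thus
$$\int_{[a,b]\setminus K}v\le2\big(g(a)-g(b)\big)+2\int_Kg_i'\tau'+\int_a^b(2B_\varepsilon\tau'+3A).$$
Adding the integral of (10) over $K$ proves (11).

For general $[a,b]$, apply (11) to compact subintervals of the at most $N+1$ pieces between exceptional times. The proposition follows with $C=2(N+1)\sup\varphi+\sup_\varepsilon\int D_\varepsilon\,dt$. ∎

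### Proof of Theorem 1

We use stratification as in [BDLS]. Decompose $\{(t,x):E_t(x)<\infty,\ |x|\le\rho\}$ into finitely many $C^1$ cells $S$ on which $E$ is $C^1$. Let $Z$ consist of all points $(t,E_t(x),|\xi|,q,x)$ such that $(t,x)$ lies in a cell $S$ and the covector $(q,\xi)$ agrees with $d(E|_S)$ on $T_{(t,x)}S$. A definable curve lies piecewise in single cells, so the chain rule gives (5). Hence $Z$ is a model.

Let $u$ be as in the theorem and let $e(t)=E_t(u(t))$. A subset of $\mathbb R$ has only countably many isolated points. So a.e. $t$ is an accumulation point of the times at which $(s,u(s))$ lies in the same cell $S$ as $(t,u(t))$. For a.e. $t$ it follows that $(1,u')\in TS$ and $e'=d(E|_S)(1,u')$.

At such a time, the slice $S_t$ is a manifold near $u(t)$, and $TS=\mathbb R(1,u')\oplus(\{0\}\times TS_t)$. The Fréchet subgradient $\xi=-\varepsilon u'$ agrees with $d(E_t|_{S_t})$ on $TS_t$. If we put $q=e'+\varepsilon|u'|^2$, then $(q,\xi)$ also agrees with $d(E|_S)$ on $(1,u')$, and hence on all of $TS$.

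Thus (7) holds with $\tau(t)=t$ and $v=|u'|$. Proposition 7 bounds the length on every compact subinterval of $I$ by $C+3\int_{\mathbb R}A$. ∎

## 4. Proof of Theorem 2

Say that $E$ *has models* if for each sublevel there is a model to which
$$\big(t,\ E_t(u),\ \|\xi\|,\ \partial_tE_t(u)\big)$$
lifts for all $(t,u)$ in that sublevel and all $\xi\in\partial E_t(u)$. We verify this in the three cases, and then deduce the conclusions from it.

### 4.1. Definable energies

Let $Z$ be the set of these quadruples, with $x=u$. On a definable curve in $Z$, choose $\xi(s)$ definably. By (E),
$$E_{t(r)}(x(s))\ge e(r)+\langle\xi(r),x(s)-x(r)\rangle-\tfrac\lambda2|x(s)-x(r)|^2,$$
with equality at $r=s$. Differentiating in $r$ there gives $e'-qt'=\langle\xi,x'\rangle$. So $Z$ is a model.

### 4.2. Models from finite-dimensional reductions

Fix a sublevel. Suppose there are constants $C,\delta>0$ and finitely many definable $C^1$ functions $R(t,x)$ on compact boxes with the following property. Whenever $(t,u)$ is in the sublevel, $\xi\in\partial E_t(u)$ and $\|\xi\|\le\delta$, some $R$ and some $x$ satisfy
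$$|E_t(u)-R(t,x)|^{1/2}+|\nabla_xR(t,x)|+|\partial_tE_t(u)-\partial_tR(t,x)|\le C\|\xi\|.\tag{12}$$
We show that the sublevel then has a model.

For each $R$, take all points
$$\big(t,\ R(t,x)+y|y|,\ p,\ q,\ 2C(t,x,y)\big)$$
with $|y|\le C\delta$ and $|y|+|\nabla_xR|+|q-\partial_tR|\le Cp$. They form a model, because
$$|e'-qt'|\le|\partial_tR-q||t'|+|\nabla_xR||x'|+2|y||y'|\le2Cp\,|(t,x,y)'|.$$
By (12), these models account for all $\|\xi\|\le\delta$.

Let $C_1$ bound $|E|$ and $|\partial_tE|$ on the sublevel. The points
$$\big(t,e,p,q,\ \delta^{-1}(1+C_1)(t,e)\big),\qquad t\in[0,T],\quad|e|,|q|\le C_1,\quad p\ge\delta,$$
also form a model. It accounts for all $\|\xi\|\ge\delta$. The union is the required model.

### 4.3. Fredholm energies

We use a Lyapunov–Schmidt reduction, as in [Si]. Only (F1)–(F3) are needed until the last paragraph of this subsection.

Let $(t_0,u_0)$ be critical. Put $\mathcal L=D_uM(t_0,u_0)$ and $V=\ker\mathcal L$, and let $\Pi$ be the orthogonal projection onto $V$. The operator $\mathcal L$ is symmetric and has index zero, so its range is $V^\perp$. Hence $\mathcal L+\Pi:X\to H$ is an isomorphism.

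By the implicit function theorem, $u\mapsto M(t,u)+\Pi u$ has a local inverse $\Psi(t,\cdot)$, which is jointly $C^1$. For $x\in V$ near $\Pi u_0$, the point $\bar u=\Psi(t,x)$ is critical for $E_t+\frac12\|\Pi\cdot-x\|^2$. Define
$$R(t,x)=E_t(\bar u)+\tfrac12\|\Pi\bar u-x\|^2.$$
Criticality gives
$$\nabla_xR=x-\Pi\bar u,\qquad\partial_tR=\partial_tE_t(\bar u).\tag{13}$$

For $(t,u)$ near $(t_0,u_0)$ in $[0,T]\times X$, put $x=\Pi u$ and $\xi=M(t,u)$. Then $u=\Psi(t,x+\xi)$, so $\|u-\bar u\|_X\le C\|\xi\|$. On the segment from $\bar u$ to $u$ we have $\|M\|\le C\|\xi\|$ and $\|\partial_tM\|\le C$. Integrating along the segment gives
$$|E_t(u)-E_t(\bar u)|\le C\|\xi\|^2,\qquad|\partial_tE_t(u)-\partial_tE_t(\bar u)|\le C\|\xi\|.$$
Together with (13), this proves (12) near $(t_0,u_0)$. By (F3), finitely many such neighbourhoods cover all points of a sublevel with $\|M\|\le\delta$, for some $\delta>0$.

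If $E$ is analytic, so is each $R$. On a smaller compact box it is definable in $\mathbb R_{\rm an}$, and §4.2 applies.

### 4.4. The double-obstacle energy

Partition $[-L,L]$ into intervals of length at most $1$. Let $\Pi$ be the orthogonal projection onto the functions that are constant on each interval. The Poincaré–Wirtinger inequality $\|w'\|^2\ge\pi^2\|w-\Pi w\|^2$ gives
$$\|w'\|^2-\|w\|^2+2\|\Pi w\|^2\ge\|w\|^2.$$
So for $x$ in the range of $\Pi$, the functional $\Phi(w)=\mathcal F_\ell(w)+\|\Pi w-x\|^2$ is 1-strongly convex on $L^2$.

Let $\bar u$ be its minimizer and $R(\ell,x)$ its minimum. By strong convexity $R$ is $C^1$, with $\nabla_xR=2(x-\Pi\bar u)$ and $\partial_\ell R=-\int\bar u$. If $\xi\in\partial\mathcal F_\ell(u)$ and $x=\Pi u$, then $\xi\in\partial\Phi(u)$. Therefore
$$\|u-\bar u\|\le\|\xi\|,\qquad0\le\mathcal F_\ell(u)-R(\ell,x)\le\|\xi\|^2.$$
This proves (12) for $R(\ell(t),x)$, with $x$ in a bounded set.

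It remains to show that $R$ is definable. The minimizer solves an obstacle problem with bounded right-hand side, so it is $C^1$ [KS]. On each partition interval, $\bar u''+\bar u$ is constant off the contact set $\{|\bar u|=1\}$.

Suppose a component of the noncontact set lay between two contact points of one partition interval. On it, $y=\bar u'$ would solve $y''+y=0$ and vanish at both ends. Its length is less than $\pi$, so $y=0$, a contradiction.

Hence on each partition interval, $\bar u$ consists of at most three pieces of the form $\alpha+\beta\cos+\gamma\sin$. Such functions are described by finitely many coefficients and break points. In these parameters, the functional $\Phi$ and the constraints $w\in H^1_0$, $|w|\le1$ are definable in $\mathbb R_{\rm an}$. Their minimum $R$ is therefore definable, and §4.2 applies.

### 4.5. The conclusions

Let $E$ satisfy (E) and have models. By Lemma 6(i), $E_t$ has finitely many critical values in each sublevel, so (C) holds.

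**Proof of (a).** Apply Proposition 7 with $\tau(t)=t$ and $v=\|u_\varepsilon'\|$, using (2).

**Proof of (b).** A DV solution lies in a sublevel; let $Z$ be its model. By Lemma 6(i) and cell decomposition, finitely many times cut $[0,T]$ into open intervals $I$ over which the points of $Z$ with $p=0$ project onto finitely many $C^1$ graphs $c_1<\dots<c_k$. For $t\in I\setminus J$, write $e(t)=c_{i(t)}(t)$.

By (3), $e(t)-e(s)\le C(t-s)$ for $s<t$ outside $J$. On a compact subinterval of $I$ the graphs are uniformly separated, so $i(t)\le i(s)$ when $t-s$ is small. Since $I\setminus J$ is dense, $i$ is nonincreasing.

Thus, apart from finitely many points, $I$ is a union of at most $k$ open intervals on which $i$ is constant. On each of them, Lemma 6(iii) with $p=0$ gives $\partial_tE_t(u(t))=c_i'(t)$ a.e. By (3), $\mu$ vanishes there.

**Proof of (c).** Part (a), compactness of sublevels and Helly's theorem give a pointwise convergent subsequence. Its limit $u$ is a DV solution by [ARS, Theorem 1(3)], and it is Balanced by (b).

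Let $I$ be one of the finitely many open intervals on which $e=c$, with $c$ definable and $C^1$. Put
$$\widetilde D_\varepsilon=D_\varepsilon+3A+2\big|\tfrac d{dt}G^\varepsilon(t,c(t))\big|.$$
This family is definable and has bounded integrals. We have $|G^\varepsilon(t,r)-G^\varepsilon(t,r')|\le|\varphi(t,r)-\varphi(t,r')|$. So if $[a,b]\subset I$ contains no exceptional time, (11) gives
$$\int_a^b\|u_\varepsilon'\|\le\int_a^b\widetilde D_\varepsilon+2\sum_{t\in\{a,b\}}\big|\varphi(t,e_\varepsilon(t))-\varphi(t,c(t))\big|.\tag{14}$$

Take a cell decomposition of the $(t,\varepsilon)$-plane with $t$ as base variable. Make it compatible with $\{\varepsilon>0\}$ and with the exceptional times, and make $\widetilde D$ monotone in $\varepsilon$ on each cell. Let $I'\subset I$ be an open interval of the base.

For $[a,b]\subset I'$ and small $\varepsilon_0$, the rectangle $[a,b]\times(0,\varepsilon_0]$ lies in one open cell. That cell contains no exceptional pair $(t,\varepsilon)$, since these pairs form a set with empty interior. By monotone convergence, $\int_a^b\widetilde D_\varepsilon\to\int_a^bD_0$, where $D_0=\lim_{\varepsilon\downarrow0}\widetilde D_\varepsilon$. By Fatou's lemma, $D_0\in L^1(I')$.

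By (a), along a further subsequence $\varepsilon u_\varepsilon'(t)\to0$ for a.e. $t$. At such times, the subgradient inequality and lower semicontinuity give $e_\varepsilon(t)\to e(t)$. Now (14) yields $\operatorname{Var}(u;[a,b])\le\int_a^bD_0$ for a.e. $a<b$ in $I'$. Enlarging the interval slightly gives the same bound for all $a<b$ in $I'$. So $u$ is absolutely continuous on $I'$.

**Piecewise monotone loadings.** Consider the double-obstacle energy on an interval where $\ell$ is $C^1$ and strictly monotone. Choose $\kappa\neq0$ so that $\tau=\ell/\kappa$ is increasing and 1-Lipschitz. The energy $(r,u)\mapsto\mathcal F_{\kappa r}(u)$ has models, so (C) holds. The flows satisfy (7) with the clock $\tau$.

The function $A$ is locally bounded off a finite set. Hence Proposition 7 gives uniform length bounds on compact intervals that avoid finitely many times. Helly's theorem and a diagonal argument give convergence at every time. The proof of (b) applies with $c_i\circ\tau$ in place of $c_i$, so the limit is again a Balanced Viscosity solution. ∎

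## 5. Proof of Theorem 3

We need Yomdin's estimate [Y]. There is $N=N(d)$ such that, for every polynomial $\psi$ of degree at most $d$, every cube $Q\subset\mathbb R^d$ of side $r$ and every $\eta>0$,
$$\psi\big(\{x\in Q:|\nabla\psi(x)|\le\eta\}\big)\ \text{ is covered by $N$ intervals of length }N\eta r.\tag{15}$$
To see this, scale to $r=\eta=1$. Apply Lemma 5 with the coefficients of $\psi$ as parameter, $s=\psi(x)$, $h=1$ and $\Gamma=x$. This bounds the measure of the image, and cell decomposition bounds its number of components.

The next lemma is a Sard theorem in which the time derivative need not vanish.

**Lemma 8.** *Let $R$ be $C^1$ on $I\times Q_0$, where $I$ is a compact interval and $Q_0\subset\mathbb R^d$ is a compact cube. Suppose that $D_x^jR$ is continuous for $j\le d$, that $\nabla_xR$ is Lipschitz in $t$, and that $|\partial_tR|\le\delta$ for some $\delta>0$. Let $K\subset\{\nabla_xR=0\}$ satisfy*
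$$|R(t,x)-R(t',x')|\ge2\delta|t-t'|\qquad\text{for all }(t,x),(t',x')\in K.\tag{16}$$
*Then $R(K)$ is Lebesgue null.*

*Proof.* If $d=0$, then $K$ has at most one point. Otherwise, cut $Q_0$ into $O(r^{-d})$ cubes $Q$ of side $r\le1$.

Let $K'\subset K\cap(I\times Q)$ satisfy $\operatorname{diam}R(K')\le h$. By (16), the times occurring in $K'$ differ by at most $h/(2\delta)$. Fix one of them, $t_0$. Let $\psi$ be the Taylor polynomial of degree $d$ of $R(t_0,\cdot)$ at the centre of $Q$. For every time $t$ occurring in $K'$,
$$|\nabla\psi-\nabla_xR(t,\cdot)|\le\eta:=\omega(r)r^{d-1}+Ch\quad\text{on }Q.$$
Here $\omega$ depends only on $R$, and $\omega(r)\to0$ as $r\to0$.

In particular, $|\nabla\psi(x)|\le\eta$ for $(t,x)\in K'$. By (15), $K'$ splits into $N$ parts on each of which $\psi$ oscillates by at most $N\eta r$. For two points in one part,
$$|R(t,x)-R(t',x')|\le|R(t,x)-R(t,x')|+\delta|t-t'|\le(N+\sqrt d)\,\eta r+\delta|t-t'|.$$
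By (16), the last term is at most half of the left side. So the image of each part has diameter at most $C(\omega(r)r^d+rh)$.

Start from $K\cap(I\times Q)$ with $h=\operatorname{osc}R$, and repeat this splitting $d+1$ times. We obtain $N^{d+1}$ parts whose images have diameter at most $C(\omega(r)r^d+r^{d+1})$. Summing over the cubes, $R(K)$ has outer measure at most $C(\omega(r)+r)$. Let $r\to0$. ∎

*Proof of Theorem 3.* The critical set is covered by countably many of the neighbourhoods of §4.3. By (13) and the implicit function theorem, each reduced function $R$ has the regularity required in Lemma 8. By (12), a critical point $(t,u)$ and its projection $x=\Pi u$ satisfy
$$R(t,x)=E_t(u),\qquad\nabla_xR(t,x)=0,\qquad\partial_tR(t,x)=\partial_tE_t(u).$$
The Morse–Sard theorem for $R(t,\cdot)\in C^d$ gives (C).

Let $u$ be a DV solution and put $P(t)=\partial_tE_t(u(t))$. Redefine $e$ on $J$ to be right-continuous. By (3), $De=P\,dt-\mu$.

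Let $\mu^d$ be the nonatomic part of $\mu$. For $\mu^d$-a.e. $t$, we have $t\notin J$, the derivative $e'(t)$ exists in $[-\infty,\infty)$, and $e'(t)<P(t)$. For the absolutely continuous part this is Lebesgue's differentiation theorem. For the singular part it is de la Vallée Poussin's theorem, which gives $e'(t)=-\infty$ [Sa, Ch. IV].

For each such $t$, choose the following data from countable families:

- rationals $\kappa$ and $\delta>0$ with $|P(t)-\kappa|<\delta$ and $e'(t)<\kappa-2\delta$;
- a reduction $R$ near $(t,u(t))$, and a box $I\times Q_0$ containing $(t,\Pi u(t))$ on which $|\partial_tR-\kappa|\le\delta$;
- an integer $j$ such that $\frac{e(s)-e(t)}{s-t}\le\kappa-2\delta$ whenever $0<|s-t|\le1/j$.

Thus $\mu^d$ is carried by countably many Borel sets $S$, each with fixed data and diameter at most $1/j$.

For such an $S$, Lemma 8 applies to the function $R-\kappa t$ and the set $K=\{(t,\Pi u(t)):t\in S\}$. So $\tilde e(S)$ is null, where $\tilde e(t)=e(t)-\kappa t$. The set $S$ consists of continuity points of $\tilde e$, so the coarea formula gives
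$$|D\tilde e|(S)=\int_{\mathbb R}\#\{t\in S:\tilde e(t)=y\}\,dy=0.$$
Since $\tilde e'\le-2\delta$ on $S$, it follows that $S$ is Lebesgue null. Hence $\mu(S)=\int_S(P-\kappa)\,dt-D\tilde e(S)=0$. Therefore $\mu^d=0$. ∎

## 6. Proof of Theorem 4

**(a)** Construct a symmetric Cantor set $K\subset[0,1]$ of positive measure. At step $k\ge1$, remove a middle *gap* of generation $k$ from each interval of generation $k-1$.

Give $[0,1]$ the sign $+1$. A left child inherits the sign of its parent, while the gap and the right child receive the opposite sign. Thus every interval not starting at $0$ has the sign of the gap immediately to its left.

In each gap of generation $k$, place a nonnegative smooth bump with integral $m_k>0$. Choose $m_k$ so small that $m_{k+1}\le4^{-k}m_k$ and each bump of generation $k$ has $C^k$ norm at most $4^{-k}$. Let $a_\pm\in C^\infty$ be the sum of the bumps in the gaps of sign $\pm1$. Define
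$$E_t(u)=\tfrac12a_+(t)(u-1)^2+\tfrac12a_-(t)(u+1)^2+W(u),$$
where $W$ is smooth, convex, zero on $[-1,1]$ and of quadratic growth. Then (E) holds. Condition (C) holds because a convex function has at most one critical value.

The flows starting at $1$ stay in $[-1,1]$ and satisfy $|u_\varepsilon'|\le2(a_++a_-)/\varepsilon$. Crossing a gap of generation $j$ and sign $\sigma$ multiplies $u_\varepsilon-\sigma$ by $\exp(-m_j/\varepsilon)$.

Let $k=k(\varepsilon)$ be the largest integer with $m_k\ge k\varepsilon$. Then $k\to\infty$ as $\varepsilon\to0$. At the left endpoint of an interval of generation $k$, the value of $u_\varepsilon$ is within $2\exp(-k)$ of the sign of that interval. Its left child contains only gaps of generation at least $k+2$. Their total mass is at most
$$\sum_{j\ge k+2}2^{j-1}m_j\le2^{-k}m_{k+1}\le2^{-k}(k+1)\varepsilon.$$
So $u_\varepsilon$ is within $o(1)$ of that sign on the whole left child, uniformly over the intervals.

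Consequently, each interval $I$ of generation $k-1$ contains two intervals on which $u_\varepsilon=1+o(1)$ and $u_\varepsilon=-1+o(1)$ respectively. Each carries a quarter of the measure of $K\cap I$. For every $f$ that is constant on the intervals of some fixed generation, this gives
$$\liminf_{\varepsilon\to0}\|u_\varepsilon-f\|_{L^1(K)}\ge|K|/2.$$
Such $f$ are dense in $L^1(K)$, so no sequence $u_{\varepsilon_n}$ converges in $L^1(K)$. By dominated convergence, none converges a.e.

The same example works with $W(u)=(|u|-1)_+^2$. So definability in $u$ alone does not suffice in Theorems 1 and 2.

**(b)** Whitney [W] constructed an arc $\gamma:[0,1]\to\mathbb R^d$ and a function $w\in C^{d-1}(\mathbb R^d)$, smooth off the arc, such that $\nabla w=0$ on the arc and $w\circ\gamma$ is nondecreasing from $0$ to $1$. Let $\chi$ be a smooth, compactly supported cutoff equal to $1$ near the arc. Put
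$$E_t(x)=\chi(x)\big[(t-w(x))^2x_1-w(x)\big]+(1-\chi(x))|x|^2.$$
Since $d\ge3$, this energy is $C^2$ and satisfies (E).

On the arc, $\nabla E_t=((t-w)^2,0,\dots,0)$. So the critical points on the arc form the connected set where $w=t$, and they have energy $-t$. Off the arc, Sard's theorem applies. Hence (C) holds.

Let $u(t)$ be the first point of the arc with $w=t$. This is a Borel curve. All its limit points at time $t$ lie in the connected critical set just described. Moreover $E_t(u(t))=-t$, while the power $\partial_tE_t$ vanishes at $u(t)$. So $u$ is a DV solution with $J=\emptyset$ and $\mu$ equal to Lebesgue measure. ∎
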